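\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact form of the new identity for Green functions in $N=1$ supersymmetric Yang--Mills theory with matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the status of the new identity for Green functions, which states that an integral of the vertex form factor $f$ does not depend on the cutoff. For every supergraph with a matter loop, the sum over the cuts of this loop is written as an explicit total derivative before any momentum integration. If the background field couples only to the open matter line and commutes with the gauge group, this gives the integral to all orders: it equals $\ln\langle e^{-2V}\rangle$. If the background field belongs to the non-Abelian gauge group, the identity fails in one loop. The derivation rests on a pointwise form of the factorization into double total derivatives, which needs only supersymmetry and background gauge invariance.
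\end{abstract}

\section{Introduction}

Quantum corrections in $N=1$ supersymmetric gauge theories obey exact relations, such as the NSVZ formula for the $\beta$-function \cite{NSVZ}. Deriving this formula from the Schwinger--Dyson equations \cite{SD,SDYM} leaves one extra term, which was conjectured to vanish:
\begin{equation}\label{Old}
\int d^4q\,\Lambda\frac{d}{d\Lambda}\,\frac{f(q^2)}{q^2G(q^2)}=0 .
\end{equation}
Here $G$ is the two-point function of the massless matter superfield, and $f$ is a form factor of its vertex with the background gauge field. Eq.~(\ref{Old}) is known as the new identity for Green functions. It was tested in electrodynamics \cite{ThreeLoop,FourLoop}. In the non-Abelian theory Pimenov and Stepanyantz \cite{PS} tested it for one three-loop vacuum graph and found the integrand to be a total derivative.

Much has since been learned about such total derivatives. In electrodynamics the factorization into double total derivatives was proved to all orders \cite{SQED}, and so was the new identity, with the Pauli--Villars fields included \cite{SQED2}. The factorization was extended to the Adler function of supersymmetric QCD \cite{Adler}. For non-Abelian theories with a BRST-invariant regularization, Ref.~\cite{Double} shows that the $\beta$-function is an integral of double total derivatives and gives a rule for the contribution of a single vacuum supergraph. Summing the singularities then gives the NSVZ formula \cite{AllLoop}. These non-Abelian proofs bypass the function $f$ and, as far as we know, leave Eq.~(\ref{Old}) undecided.

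Here we decide it. Let $f_0$ be the form factor for a background field that couples only to the open matter line and commutes with the gauge group. The quantum gauge field $V$ remains non-Abelian. We show that to all orders, in any supersymmetric gauge and at finite $\Lambda$,
\begin{equation}\label{Main}
\int_0^\infty dq^2\,\frac{f_0(q^2)}{G(q^2)}=\ln\big\langle e^{-2V}\big\rangle ,
\end{equation}
with $f_0$ normalized as in Eq.~(\ref{Vertex}) below. The graph of Ref.~\cite{PS} does not contribute to the right hand side, but other graphs do. For a background field of the gauge group itself, we show that Eq.~(\ref{Old}) is false already in one loop.

Eq.~(\ref{Main}) follows from a closed formula for the total derivative, valid for every graph with a matter loop. That formula in turn follows from a stronger version of the factorization of Ref.~\cite{Double}: an equality of integrands which does not use the BRST invariance. Our proof of it builds on the covariant supergraph technique \cite{GS,GZ}. It also uses an observation of Smilga and Vainshtein \cite{SV}, that the effective coupling is the Laplacian of a superspace Lagrangian with respect to a constant vector potential.

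Sec.~\ref{Theory} fixes the notation, and Sec.~\ref{Vacuum} proves the pointwise factorization. The formula for a matter loop is derived in Sec.~\ref{Loop}, and Eq.~(\ref{Main}) in Sec.~\ref{Sum}. Sec.~\ref{Color} treats the non-Abelian background. The appendices contain auxiliary formulas and a direct one-loop check.

\section{$N=1$ supersymmetric Yang--Mills theory with matter in a constant background field}\label{Theory}

We use the model of Ref.~\cite{PS} with $N_f$ flavors, in Euclidean space. Its matter action is
\begin{equation}\label{Action}
S_m=\frac14\int d^4x\,d^4\theta\,\Big(\phi^+e^{2V}\phi+\tilde\phi^+e^{-2V^t}\tilde\phi\Big).
\end{equation}
The gauge group is simple, and $\phi$ lies in an irreducible representation $R$. We write $T^AT^A=C_2(R)$, $\mathrm{tr}\,T^AT^B=T(R)\delta^{AB}$ and $\alpha=e^2/4\pi$; $C_2$ is the adjoint Casimir. The background field $\mathbf V$ is introduced by $e^{2V}\to e^{\mathbf V}e^{2V}e^{\mathbf V}$, and a non-chiral source by $\phi^+\to\phi^++\phi_0^+$.

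The gauge fixing and the regularization are supersymmetric and background covariant. In examples we use the Feynman gauge and the regulator of Ref.~\cite{PS}. It replaces $1/k^2$ in the gauge propagator by $1/(k^2\mathcal R_k)$, where $\mathcal R_k=1+k^{2s}/\Lambda^{2s}$. Closed loops are regularized by Pauli--Villars fields with masses proportional to $\Lambda$. When an infrared cutoff is needed, we switch off the gauge propagator for $|k|<\mu$.

All spinor indices are written as subscripts, with $\partial_a=\partial/\partial\theta_a$ and $\bar\partial_a=\partial/\partial\bar\theta_a$. Let $\sigma_\mu=(1,i\vec\tau)$ and $q_{ab}=q_\mu(\sigma_\mu)_{ab}$, so that $\det q_{ab}=q^2$. We set
\begin{equation}\label{Omega}
\theta^4=\theta_1\bar\theta_1\theta_2\bar\theta_2,\qquad \int d^4\theta\,\theta^4=1,\qquad
\omega_\mu=\theta\sigma_\mu\bar\theta .
\end{equation}
Then $\omega_\mu\omega_\nu=2\delta_{\mu\nu}\theta^4$, and $\theta^4$ is the $\delta$-function of the odd coordinates.

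We take an $x$-independent background $2\mathbf V=b(\theta,\bar\theta)H$, where $H$ is a diagonal generator of the gauge group or of a flavor symmetry. On a field with momentum $q$ and $H$-charge $Q$ the background covariant derivatives are
\begin{equation}\label{Nabla}
\nabla_a=e^{-B/2}\partial_a\,e^{B/2},\qquad \bar\nabla_a=e^{B/2}\bar\partial_a\,e^{-B/2},\qquad B=q\cdot\omega+Qb .
\end{equation}
For $b=0$ these are the usual $D_a$ and $\bar D_a$, normalized by $\{D_a,\bar D_b\}=q_{ab}$. For $b=\kappa\theta^4$ with constant $\kappa$, the field strength is proportional to $\kappa\theta_a$, and
\begin{equation}
\{\nabla_a,\bar\nabla_b\}=\hat q_{ab},\qquad \hat q_\mu=q_\mu+\tfrac12Q\kappa\,\omega_\mu .
\end{equation}
Everything is treated as a power series in $\kappa$.

Put $\nabla^2=\nabla_1\nabla_2$ and $\bar\nabla^2=\bar\nabla_2\bar\nabla_1$. A covariantly chiral field has the form $\phi=e^{B/2}\chi$, where $\chi$ does not depend on $\bar\theta$. Up to normalization, its propagator $P$ is the projector onto such fields along $\ker\nabla^2$. For $b=0$ it is $P_0=\bar D^2D^2/q^2$. The term of the effective action bilinear in the covariant fields $\phi_0^+$ and $\phi$ is $\frac14\int d^4x\,d^4\theta\,\phi_0^+\mathcal G\phi$, where
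\begin{equation}\label{Series}
\mathcal G=1+\sum_{n\ge1}(-1)^{n+1}\big\langle u(Pu)^{n-1}\big\rangle_{\rm 1PI},\qquad u=e^{2V}-1 .
\end{equation}
The average includes all gauge interactions and all closed loops. As we will see in Sec.~\ref{Loop}, for $b=\kappa\theta^4$
\begin{equation}\label{Vertex}
\mathcal G\phi=\Big(G(\hat q^2)+Q\kappa f(q^2)\,\theta_a\nabla_a+Q\kappa F(q^2)\Big)\phi+O(\kappa^2).
\end{equation}
This is the decomposition of the vertex used in Refs.~\cite{SDYM,PS}, after one integration by parts. Our $f$ differs from theirs by a constant factor.

We denote by $f_0$ the function $f$ obtained when the open matter line has $Q=1$ and all other lines are neutral. For $N_f\ge2$ this is the complete form factor for a traceless flavor generator, because a closed loop with one insertion of $H$ then vanishes.

\section{Vacuum supergraphs and double total derivatives}\label{Vacuum}

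Consider a vacuum supergraph with at least one vertex. In the covariant Feynman rules \cite{GS,Superspace} each vertex is an integral over $d^4\theta$. The background enters only through covariant derivatives and their commutators. We assign the derivatives at the vertices to the adjacent lines and choose components so that line $j$ has a definite charge $Q_j$. Only two properties will be used:
\begin{itemize}
\item[(i)] line $j$ is the kernel $L_j(\theta,\theta')$ of an operator built, with constant coefficients, from the derivatives (\ref{Nabla}) with $B_j=q_j\cdot\omega+Q_jb$;
\item[(ii)] $q_j$ and $Q_j$ are conserved at each vertex.
\end{itemize}
Thus masses, Yukawa couplings, several gauge groups and any covariant higher derivative terms are allowed in this section.

Fix generic loop momenta, and let $I(\kappa)$ be the result of all $\theta$-integrations for $b=\kappa\theta^4$. Its $\kappa^2$ term is the sum of the integrands of all diagrams obtained by attaching two background lines with zero momentum. These are the integrands that define the $\beta$-function. Let $K$ be the same graph at $\kappa=0$ with $\theta^4$ inserted at one vertex. Finally, let $\partial_Q^\mu$ be the derivative with respect to $a_\mu$ under the shift $q_j\to q_j+Q_ja$, which by (ii) is a shift of the loop momenta. We claim that
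\begin{equation}\label{Pointwise}
I(\kappa)=\frac{\kappa^2}{4}\,\partial_Q^\mu\partial_Q^\mu K+O(\kappa^3).
\end{equation}

To prove this, note first that the change $B\to B+X(\theta)+\bar X(\bar\theta)$ replaces $\nabla$ and $\bar\nabla$ by $e^{-Y}\nabla e^Y$ and $e^{-Y}\bar\nabla e^Y$, where $Y=(X-\bar X)/2$. Hence
\begin{equation}\label{Gauge}
L_j(\theta,\theta')\to e^{-Y_j(\theta)}L_j(\theta,\theta')\,e^{Y_j(\theta')} .
\end{equation}
If $X_j$ and $\bar X_j$ are linear in $q_j$ and $Q_j$, these factors cancel at every vertex.

Now choose a vertex, call its odd coordinates $\epsilon,\bar\epsilon$, and shift the coordinates of all other vertices by $\epsilon,\bar\epsilon$. By (i) this puts the chosen vertex at the origin and replaces $B_j(\theta)$ by $B_j(\theta+\epsilon)$. Expanding the definitions (\ref{Omega}), we find
\begin{align}\label{Shift}
B_j(\theta+\epsilon)={}&\Big(q_j+\tfrac12Q_j\kappa\,\omega(\epsilon)\Big)\cdot\omega(\theta)
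+Q_j\kappa\big(1+\epsilon_a\partial_a+\bar\epsilon_a\bar\partial_a\big)\theta^4\nonumber\\
&+X_j(\theta)+\bar X_j(\bar\theta).
\end{align}
Here $X_j+\bar X_j$ collects all monomials that do not contain both $\theta$ and $\bar\theta$. It is linear in $q_j$ and $Q_j$, so it can be dropped. At $\kappa=0$ no dependence on $\epsilon$ remains, which shows that $K$ does not depend on the choice of the vertex. In general we obtain
\begin{equation}\label{Exact}
I(\kappa)=\int d^4\epsilon\;\mathcal K\Big(q_j+\tfrac12Q_j\kappa\,\omega(\epsilon);\ \kappa,\ \kappa\epsilon,\ \kappa\bar\epsilon\Big),
\end{equation}
where $\mathcal K(q_j;\kappa,\lambda,\bar\lambda)$ is the graph with one vertex at the origin in the background $b=(\kappa+\lambda_a\partial_a+\bar\lambda_a\bar\partial_a)\theta^4$. In particular, $\mathcal K(q_j;0,0,0)=K$.

The integral in Eq.~(\ref{Exact}) needs four odd factors. One power of $\kappa$ supplies two of them if it comes from the shift of momenta, and at most one otherwise. Therefore the expansion starts at $\kappa^2$, and at this order only the shift contributes:
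\[
\int d^4\epsilon\;\frac12\,\frac{\kappa^2}{4}\,\omega_\mu(\epsilon)\omega_\nu(\epsilon)\,\partial_Q^\mu\partial_Q^\nu K=\frac{\kappa^2}{4}\,\partial_Q^\mu\partial_Q^\mu K .
\]
This proves Eq.~(\ref{Pointwise}). The numbers $Q_j$ only had to satisfy (ii), so we may replace $\kappa Q_j$ by $\kappa Q_j+\kappa'Q'_j$. The mixed term is then
\begin{equation}\label{Mixed}
I\Big|_{\kappa\kappa'}=\frac12\,\partial_Q^\mu\partial_{Q'}^\mu K .
\end{equation}

The same argument applies to the gaugino mass. Replace a coupling $\eta$ by the chiral spurion $\eta+m\,\theta_2\theta_1$, and take $b=\lambda_a\partial_a\theta^4$ with a constant odd $\lambda_a$. After the translation, $\bar\epsilon$ enters only through the shift $a_\mu=\lambda\sigma_\mu\bar\epsilon/2$. The $\bar\epsilon$-integral supplies both components of $\lambda$, so $b$ can be set to zero elsewhere. To first order in $m$, the $\epsilon$-integral differentiates with respect to $\eta$, and
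\begin{equation}\label{Soft}
I=\frac14\,m\,\lambda_2\lambda_1\;\partial_Q^\mu\partial_Q^\mu\,\frac{\partial K}{\partial\eta}.
\end{equation}
This extends to non-Abelian theories the factorization proved for the photino mass in Ref.~\cite{Photino}.

\section{New identity for a closed loop of the matter superfields}\label{Loop}

We return to the theory (\ref{Action}). Let $\Sigma$ be one graph of the series (\ref{Series}), taken without its sign and at fixed internal momenta. To find $\Sigma\phi$ at a point $\epsilon$, we use the translation (\ref{Shift}). The factors (\ref{Gauge}) now cancel everywhere except at the two ends, where they transform $\phi$ and $\Sigma\phi$.

A chiral field is determined by the values of $\phi$, $\nabla_a\phi$ and $\nabla^2\phi$ at one point. Hence $\Sigma\phi$ is a linear combination of these three quantities. Its coefficients at the point $\theta$ depend only on the shifted momenta $\hat q_j$ and on $\kappa$, $\kappa\theta$, $\kappa\bar\theta$. The Feynman rules are also invariant under $\theta\to e^{i\gamma}\theta$, $\bar\theta\to e^{-i\gamma}\bar\theta$. Therefore
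\begin{equation}\label{Piece}
\Sigma\phi=\Big(G_\Sigma+\frac{\kappa}{2}\,\omega\cdot\partial_QG_\Sigma+\kappa\,\theta_bf_{ba}\nabla_a+\kappa F_\Sigma\Big)\phi+O(\kappa^2),
\end{equation}
where $G_\Sigma$, $f_{ba}$ and $F_\Sigma$ depend only on the momenta and charges. Integration over the internal momenta gives Eq.~(\ref{Vertex}), and $f_\Sigma=f_{aa}/2$ is the integrand of $Qf$.

Now take a vacuum graph with a closed loop of $n$ lines of the field $\phi$. Their momenta are $q_j=q+r_j$, where $q$ flows only around this loop and the $r_j$ depend on the other loop momenta $k$. We put two lines of the loop in the same class if cutting both disconnects the graph. Lines of a class $c$ have a common momentum $q_c$ and a common charge $Q_c$. For generic $k$, different classes have different momenta.

Cutting all $m$ lines of a class gives one-particle irreducible pieces $\Sigma_1,\dots,\Sigma_m$, with functions $G_i$ and $f_i$ defined by Eq.~(\ref{Piece}). Since $\mathrm{Tr}\,\theta^4P_0=1/q^2$,
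\begin{equation}\label{Chain}
K=\frac{G_1\cdots G_m}{q_c^2}.
\end{equation}
No $G_i$ contains a line of the class $c$, so $K$ has at most a simple pole in each $q_c^2$. Consequently
\begin{equation}
N=K\prod_c q_c^2
\end{equation}
is a polynomial in $q$. For a line $j$ we number the pieces of its class so that the loop reads $\mathrm{Tr}\,(P_j\Sigma_1P\Sigma_2\cdots P\Sigma_m)$, and we define
\begin{equation}
\Phi_j=\frac{f_1\,G_2\cdots G_m}{q_j^2}.
\end{equation}
Up to a sign, this is the contribution of the cut through line $j$ to $Qf/(q^2G)$. The general form of the relation found in Ref.~\cite{PS} is
\begin{equation}\label{Local}
\sum_{j=1}^n\Phi_j=-\frac14\,\partial_Q^\mu J_\mu,\qquad
J_\mu=\frac{1}{\prod_c q_c^2}\,\frac{\partial N}{\partial q^\mu}.
\end{equation}

To derive it, we add a second background $\kappa'\theta^4$ with $Q'_j=1$ on the loop and $Q'_j=0$ elsewhere. Then $\partial_{Q'}=\partial/\partial q$. By Eq.~(\ref{Nabla}), the image of $P$ is multiplied by $e^{\kappa'\theta^4/2}$ and its kernel by $e^{-\kappa'\theta^4/2}$. The projector therefore changes by
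\begin{equation}\label{DeltaP}
\delta P=\frac{\kappa'}{2}\Big((1-P)\theta^4P+P\theta^4(1-P)\Big)=\kappa'P\theta^4(1-P)+\frac{\kappa'}{2}[\theta^4,P].
\end{equation}
The commutators cancel around the loop, because $\theta^4$ commutes with $u$. So the term of $I$ linear in $\kappa'$ is
\begin{equation}
\kappa'\sum_j\mathrm{Tr}\,\Big[\theta^4(1-P)\,\Sigma_1P\,\Sigma_2P\cdots\Sigma_mP\Big].
\end{equation}

The operator $1-P$ annihilates the $\theta$-independent terms of Eq.~(\ref{Piece}). Hence $(1-P)\Sigma_1P$ is already of order $\kappa$, and each of the other pieces can be replaced by the number $G_i$. In the two surviving terms of Eq.~(\ref{Piece}) we may replace $1-P$ by $-P_0$, since $\theta^4\omega_\mu=\theta^4\theta_b=0$. According to Appendix~\ref{AppKernel},
\begin{equation}\label{Traces}
\mathrm{Tr}\,\big[\theta^4P_0\,\omega_\mu P_0\big]=\frac{2q_\mu}{q^4},\qquad
\mathrm{Tr}\,\big[\theta^4P_0\,\theta_bD_aP_0\big]=\frac{\delta_{ab}}{q^2}.
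\end{equation}
Comparison with Eq.~(\ref{Mixed}) gives
\begin{equation}\label{Compare}
\frac12\,\partial_Q^\mu\frac{\partial K}{\partial q^\mu}=-\sum_j\left(\frac{q_j\cdot\partial_QG_1}{q_j^4}+\frac{2f_1}{q_j^2}\right)G_2\cdots G_m .
\end{equation}
When $j$ runs over a class, each piece plays the role of $\Sigma_1$ once. By Eq.~(\ref{Chain}), the first terms in the bracket then add up to
\[
\frac{q_c\cdot\partial_Q(q_c^2K)}{q_c^4}=\frac{2Q_cK+q_c\cdot\partial_QK}{q_c^2}=\partial_Q^\mu\,\frac{q_{c\mu}K}{q_c^2}.
\]
We arrive at Eq.~(\ref{Local}) with
\begin{equation}\label{J}
J_\mu=\frac{\partial K}{\partial q^\mu}+2\sum_c\frac{q_{c\mu}}{q_c^2}\,K ,
\end{equation}
which is the same vector, by the definition of $N$.

Two earlier calculations are special cases. In the graph of Ref.~\cite{PS}, three gauge lines join the loop to a cubic vertex. Apart from the gauge propagators, $N$ is a quadratic scalar in $q_1,q_2,q_3$, invariant under cyclic permutations. Hence $J_\mu\propto(q_1+q_2+q_3)_\mu/(q_1^2q_2^2q_3^2)$, which after a relabelling of momenta is the vector obtained there. For the four-loop graph of Ref.~\cite{FourLoop}, the functions $G$ listed in that paper give $N\propto(2q+k+l)^2$. Eq.~(\ref{Local}) then reproduces the total derivative in its Eq.~(36).

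\section{Exact sum rule for the function $f_0$}\label{Sum}

Let $Q_j=1$ on the loop and $Q_j=0$ elsewhere, so that $\partial_Q=\partial/\partial q$. The vector $J_\mu$ has only singularities of the type $1/q_c^2$, so its flux through small spheres around them tends to zero. At large $q$, as shown in Appendix~\ref{AppAsymptotics},
\begin{equation}\label{Large}
K=\frac{A}{q^2}+O(|q|^{-3}).
\end{equation}
Here $A$ is the graph with the lines of the loop removed and all $n$ of its vertices placed at $\theta=0$. If $\ell$ is the number of classes, Eq.~(\ref{J}) gives $J_\mu=2(\ell-1)Aq_\mu/q^4+O(q^{-4})$. By the Gauss theorem,
\begin{equation}\label{Fixed}
\lim_{L\to\infty}\int_{|q|<L}d^4q\,\sum_j\Phi_j=-\pi^2(\ell-1)A .
\end{equation}
Each $\Phi_j$ is locally integrable and is $O(q^{-4})$ at infinity (Appendix~\ref{AppAsymptotics}). Therefore, in the $j$-th term, the ball may be replaced by $|q_j|<L$.

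Eq.~(\ref{Fixed}) holds at fixed generic $k$. We now integrate it over $k$. As usual in perturbation theory, we assume that the regularization, including the cutoff $\mu$, allows the order of integrations to be changed. The derivation does not restrict the momentum dependence of the gauge propagator, which may even have compact support.

We sum over all graphs of $\langle\mathrm{Tr}\,(uP)^n\rangle$ with the weight $w=(-1)^{n+1}/n$, dividing the color trace by $\dim R$. By cyclic symmetry, a sum over $j$ cancels the factor $1/n$ and marks one line. A graph with a marked line is an ordered sequence of irreducible pieces with $n_1,\dots,n_m$ vertices, and
\[
(-1)^{n+1}=(-1)^{m+1}\prod_i(-1)^{n_i+1}.
\]
The signs in the product are those of the series (\ref{Series}). Thus the left hand side of Eq.~(\ref{Fixed}) sums to the integral of
\begin{equation}
\frac{f_0}{q^2}\sum_{m\ge1}(-1)^{m+1}(G-1)^{m-1}=\frac{f_0}{q^2G}.
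\end{equation}

For the right hand side, Eq.~(\ref{Chain}) shows that $A$ is the product of the limits of the $G_i$ at $q\to\infty$. Also $\ell=\sum_j1/m_j$, where $m_j$ is the number of lines in the class of $j$. Writing $G_\infty=G(q^2\to\infty)$, we find
\begin{equation}
\sum w\,\ell A=\sum_{m\ge1}\frac{(-1)^{m+1}}{m}(G_\infty-1)^m=\ln G_\infty,\qquad
\sum w\,nA=1-\frac1{G_\infty}.
\end{equation}
On the other hand, integration over $k$ puts the $n$ vertices at the same point $x$. So the sum of $A$ over all graphs with a given $n$ is the local average $\langle u^n\rangle$, and
\begin{equation}
\sum wA=\langle\ln(1+u)\rangle=2\langle V\rangle=0,\qquad
\sum w\,nA=\Big\langle\frac{u}{1+u}\Big\rangle=1-\big\langle e^{-2V}\big\rangle .
\end{equation}
By global gauge invariance, $\langle V\rangle=0$ and $\langle e^{-2V}\rangle$ is a multiple of the unit matrix. Hence $G_\infty^{-1}=\langle e^{-2V}\rangle$. Since $d^4q/q^2\to\pi^2dq^2$, Eq.~(\ref{Fixed}) becomes
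\begin{equation}\label{SumRule}
\int_0^\infty dq^2\,\frac{f_0}{G}=-\ln G_\infty=\ln\big\langle e^{-2V}\big\rangle .
\end{equation}
This proves Eq.~(\ref{Main}).

It follows that Eq.~(\ref{Old}) holds for $f_0$ if and only if $\langle e^{-2V}\rangle$ is independent of $\Lambda$. For the two graphs discussed in Sec.~\ref{Loop}, $K$ falls at least as $q^{-4}$, so that $A=0$. This explains why those tests succeeded.

In general the average is not trivial. Write the exact gauge propagator as
\begin{equation}\label{VV}
4\langle V^AV^B\rangle=\delta^{AB}\Big(g_0(k^2)+g(k^2)\,\big(\bar D^2D^2+D^2\bar D^2\big)\Big)\delta^4(\theta-\theta').
\end{equation}
To first order in this propagator,
\begin{equation}\label{First}
\ln\big\langle e^{-2V}\big\rangle=2\langle V^2\rangle=C_2(R)\int\frac{d^4k}{(2\pi)^4}\,g(k^2).
\end{equation}
In the Feynman gauge, $g_0=2e^2/(k^2\mathcal R_k)$ and $g=0$ at tree level. The one-loop matter polarization replaces $\mathcal R_k$ by $\mathcal R_k+2e^2N_fT(R)\Pi(k^2)$ in the transverse part, where $\Pi\simeq\ln(\Lambda/k)/8\pi^2$ for $k\ll\Lambda$. This gives $g=4e^4N_fT(R)\Pi/(k^4\mathcal R_k^2)$. The term of order $\alpha^2N_f$ in Eq.~(\ref{SumRule}) is therefore
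\begin{equation}
\frac{\alpha^2}{2\pi^2}\,N_fT(R)\,C_2(R)\,\ln^2\frac{\Lambda}{\mu}+O\Big(\ln\frac\Lambda\mu\Big).
\end{equation}

This does not contradict Ref.~\cite{SQED2}, where the Pauli--Villars fields are part of the identity. Nor does it change the $\beta$-function. By Eq.~(\ref{Compare}), $f_0$ enters the two-point function of the background field only through $f_0+dG/dq^2$. In this combination the term from infinite momentum cancels:
\begin{equation}
\int_0^\infty dq^2\,\frac{1}{G}\Big(f_0+\frac{dG}{dq^2}\Big)=-\ln G(0).
\end{equation}

\section{Violation of the new identity for a non-Abelian background field}\label{Color}

Now let $H$ be a generator of the gauge group. Eq.~(\ref{Local}) remains true. However, the contribution to the $\beta$-function contains a second generator $H$ at the cut, so it involves $\sum_jQ_j\Phi_j$. The charges $Q_j$ vary along the loop, and this sum is no longer the left hand side of Eq.~(\ref{Local}). We show that Eq.~(\ref{Old}) indeed fails.

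In the Feynman gauge the kinetic operator of $V$ contains, besides the covariant d'Alembertian, terms linear in the background field strength \cite{Superspace}. The term with $\nabla_a$ has the same coefficient as in the operator $\bar\nabla^2\nabla^2$ acting on chiral fields, which is computed in Appendix~\ref{AppKernel}. For a component of $2V$ with charge $Q_V$, the propagator is thus
\begin{equation}\label{VPropagator}
2e^2\left(\frac{1}{\hat k^2\mathcal R_{\hat k}}+\frac{Q_V\kappa\,\theta_a\nabla_a}{k^4\mathcal R_k^2}+\dots\right)\delta^4(\theta-\theta').
\end{equation}
The dots denote a term with $\kappa\bar\theta_a\bar\nabla_a$ and higher orders in $\kappa$.

In one loop, $\mathcal G=1+2\langle V^2\rangle-4\langle VPV\rangle$. The term $2\langle V^2\rangle$ and the first term of Eq.~(\ref{VPropagator}) only multiply $\phi$ by a function, so they do not contribute to $f$. The term with $\bar\theta\bar\nabla$ cannot produce the structure $\theta\nabla$ in Eq.~(\ref{Piece}).

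In the remaining term we integrate by parts. By Eq.~(\ref{Kernel}), the matter propagator at $\theta'=\theta$ equals $1/(q-k)^2$, and its first derivative does not contribute. So $\nabla_a$ passes to the external field. The charge $Q_V$ is the difference between the charges of the external and internal matter lines, and the color factor is
\[
C_2(R)H-T^AHT^A=\tfrac12C_2H .
\]
The complete one-loop form factor is therefore
\begin{equation}\label{OneLoop}
f(q^2)=-e^2C_2\int\frac{d^4k}{(2\pi)^4}\,\frac{1}{k^4\,\mathcal R_k^2\,(q-k)^2}.
\end{equation}

After differentiation with respect to $\ln\Lambda$ the integral needs no infrared cutoff. The angular average of $1/(q-k)^2$ is $1/\max(q^2,k^2)$, so
\begin{equation}
\Lambda\frac{df}{d\Lambda}=-\frac{\alpha C_2}{2\pi}\int_0^\infty\frac{dk}{k}\,\frac{4s\,(k/\Lambda)^{2s}}{\mathcal R_k^3\,\max(q^2,k^2)} .
\end{equation}
This is strictly negative for all $q$ and behaves as $-\alpha C_2/(2\pi q^2)$ at large $q$. Since $G=1$ at this order, the left hand side of Eq.~(\ref{Old}) is negative and logarithmically divergent.

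Subtracting Pauli--Villars terms does not restore the identity. If the integral of $f/q^2$ over $q$ is taken first, Eq.~(\ref{OneLoop}) produces the massless bubble, which contains $\ln k^2$. Massive loops remove its ultraviolet divergence, but they are regular at $k=0$ and cannot cancel this logarithm. The subtracted integral $\int dq^2f$ is thus $-(\alpha C_2/2\pi)\ln^2(\Lambda/\mu)+O(\ln\Lambda/\mu)$.

The violation comes from attaching the background line to the gauge propagator. The color factor $C_2\big(C_2(R)-C_2/2\big)$ of Ref.~\cite{PS} corresponds to attaching it to the matter line, so that calculation could not reveal the effect.

\section{Conclusion}

The total derivative found in Ref.~\cite{PS} is a special case of Eq.~(\ref{Local}), which holds for every graph with a matter loop. Its origin is supersymmetry together with background gauge invariance: in a constant background, a translation of $\theta$ shifts the loop momenta. The same fact gives the double total derivatives (\ref{Pointwise}) and (\ref{Soft}) as equalities of integrands.

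The new identity in the form (\ref{Old}) is not valid in general. For $f_0$ it is replaced by the exact sum rule (\ref{SumRule}), and for a non-Abelian background it fails in one loop. We have not found a closed all-order expression for the integral in the latter case. The sum rule also does not cover theories with a superpotential, or diagrams in which the background line is attached to a closed matter loop.

\appendix

\section{Kernel of the chiral projector}\label{AppKernel}

With $\omega'=\omega(\theta')$, the kernel of $P_0$ is
\begin{equation}\label{Kernel}
P_0(\theta,\theta')=\frac1{q^2}\exp\Big(\tfrac12\,q\cdot\omega+\tfrac12\,q\cdot\omega'-\theta q\bar\theta'\Big).
\end{equation}
Indeed, its image is chiral and it annihilates $\ker D^2$. It reproduces chiral fields because the integral of $\exp\big((\theta'-\theta)q\bar\theta'\big)$ over $\bar\theta'$ is $q^2\delta^2(\theta'-\theta)$.

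Since $\mathrm{Tr}\,\theta^4X$ is the kernel of $X$ at $\theta=\theta'=0$,
\[
\mathrm{Tr}\,\big[\theta^4P_0XP_0\big]=\frac1{q^4}\int d^4\theta\;e^{q\cdot\omega/2}\,X\,e^{q\cdot\omega/2}.
\]
We have $D_ae^{q\cdot\omega/2}=(q\bar\theta)_ae^{q\cdot\omega/2}$, and
\[
\int d^4\theta\,\omega_\mu\,e^{q\cdot\omega}=2q_\mu,\qquad
\int d^4\theta\,\theta_b(q\bar\theta)_a\,e^{q\cdot\omega}=q^2\delta_{ab}.
\]
This gives Eq.~(\ref{Traces}).

Next let $Q=1$ and $b=\lambda_a\partial_a\theta^4$. As in Eq.~(\ref{DeltaP}), $\delta P=(bP_0+P_0b)/2-P_0bP_0$. The function $b$ contains both components of $\bar\theta$, and $\int d^4\theta\,b\,\psi=-\lambda_a\partial_a\psi(0)$ for any $\psi$. Therefore, to first order in $\lambda$,
\begin{equation}\label{KernelLambda}
P(\theta,\theta')=e^{(B(\theta)+B(\theta'))/2}\left(\frac{e^{-\theta q\bar\theta'}}{q^2}-\frac{\lambda q\bar\theta'}{q^4}\right).
\end{equation}

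Finally, for $b=(\kappa+\lambda_a\partial_a)\theta^4$ and $\phi=e^{B/2}\chi$, Eq.~(\ref{Nabla}) gives
\[
(\bar\nabla^2\nabla^2\phi)(0)=\int d^4\theta\,e^B\chi=(q^2+\kappa)\chi(0)-\lambda_a\partial_a\chi(0).
\]
By the translation (\ref{Shift}), for $b=\kappa\theta^4$ this means that $\bar\nabla^2\nabla^2=\hat q^2-Q\kappa\,\theta_a\nabla_a+Q\kappa$ on chiral fields, to first order in $\kappa$.

\section{Behavior of the integrands}\label{AppAsymptotics}

Label the vertices of the loop by $\theta^{(1)},\dots,\theta^{(n)}$, and let $\theta^{(n)}=0$ be the vertex carrying $\theta^4$. By Eq.~(\ref{Kernel}), the product of the matter propagators depends on $q$ through
\[
\frac{1}{\prod_jq_j^2}\,\exp\sum_{i=1}^{n-1}\theta^{(i)}q\,\big(\bar\theta^{(i)}-\bar\theta^{(i+1)}\big).
\]
The exponential is a polynomial in $q$ with the leading term $(q^2)^{n-1}\prod_{i<n}\delta^4(\theta^{(i)})$. This proves Eq.~(\ref{Large}) with the stated value of $A$. The expansion can be differentiated, since $K$ is rational in $q$.

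In the setting of Sec.~\ref{Sum}, $f_{ba}$ is found by evaluating $(\Sigma\phi)(0)$ for $b=\lambda_a\partial_a\theta^4$ and $\chi$ linear in $\theta$. Rescale all odd coordinates by $|q|^{-1/2}$. At large $q$ the operators $P_0$ and the rest of the graph stay bounded, while $b$ scales as $|q|^{-3/2}$ and $\chi$ as $|q|^{-1/2}$. Hence $f_i=O(q^{-2})$. Likewise $G_i=O(1)$, so that $\Phi_j=O(q^{-4})$.

Near $q_c=0$, consider the chain formed by the lines of the class $c$. To first order in $\lambda$ at most one of its elements is perturbed, and the unperturbed pieces reduce to numbers. A perturbed line is $O(|q_c|^{-3})$ by Eq.~(\ref{KernelLambda}). A perturbed piece gives $P_0D_aP_0=0$ or $P_0\bar\theta_aP_0=\bar D^2\bar\theta_aD^2/q_c^2$, by the argument that led to Eq.~(\ref{Piece}). Thus $\Phi_j$ is locally integrable.

\section{One-loop check of the sum rule}\label{AppCheck}

We compute $f_0$ directly, to first order in the propagator (\ref{VV}). The term $g_0$ does not contribute. Take $b=\lambda_a\partial_a\theta^4$ and $\chi=\theta_a\chi_a$, and put $q'=q-k$. Eqs.~(\ref{Kernel}) and (\ref{KernelLambda}) give
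\[
(\mathcal G\phi)(0)=-C_2(R)\int\frac{d^4k}{(2\pi)^4}\,g(k^2)\int d^4\theta\,\big(e^{q\cdot\omega}+e^{q'\cdot\omega}\big)
\left(\frac{1+b}{q'^2}-\frac{\lambda q'\bar\theta}{q'^4}\right)\theta_a\chi_a .
\]
Half the trace of the coefficient of $\lambda_b\chi_a$ is
\[
f_0=C_2(R)\int\frac{d^4k}{(2\pi)^4}\,g(k^2)\left(\frac{2}{q'^2}-\frac{q'\cdot(q+q')}{q'^4}\right).
\]
The bracket equals $-\frac12k_\mu\,\partial(q-k)^{-2}/\partial k_\mu$. Its angular average is $1/k^2$ for $|k|>|q|$ and zero otherwise. Therefore
\[
f_0(q^2)=C_2(R)\int_{|k|>|q|}\frac{d^4k}{(2\pi)^4}\,\frac{g(k^2)}{k^2},\qquad
\int_0^\infty dq^2f_0=C_2(R)\int\frac{d^4k}{(2\pi)^4}\,g(k^2),
\]
in agreement with Eqs.~(\ref{SumRule}) and (\ref{First}).

\end{document}
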